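# Sheaves on elliptic surfaces and Hilbert schemes: an isomorphism in codimension one without wall-crossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yoshioka proved that, under a condition on the multiple fibres, a Fourier–Mukai equivalence identifies a moduli space of stable sheaves on an elliptic surface with $\operatorname{Pic}^0\times\operatorname{Hilb}$ outside codimension two. His equivalence is assembled by wall-crossing. We show that a single transform suffices. Up to a twist and a duality, it is Bridgeland's original transform, constructed with the first Chern class of the sheaves as the polarization.

## 1. Introduction

Let $\pi:X\to C$ be a relatively minimal smooth projective elliptic surface over an algebraically closed field $k$, with fibre class $f$. We assume that the Picard scheme of $X$ is smooth. This is automatic in characteristic $0$. It also follows from the standing hypotheses of [Y2] (tame multiple fibres and $R^1\pi_*\mathcal O_X\not\cong\mathcal O_C$), which give $h^1(\mathcal O_X)=g(C)$.

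The *type* of a sheaf is $(\operatorname{rk},c_1,\chi)\in\mathbb Z\oplus\operatorname{NS}(X)\oplus\mathbb Z$. Fix a type $(r,\xi,e)$ with $r>0$ coprime to $d=\xi\cdot f$. Let $M=M(r,\xi,e)$ be the moduli space of sheaves of this type that are stable for $H+\nu f$, where $H$ is ample and $\nu\gg0$.

**Theorem.** *Suppose that $r=1$, or that there is an integer $a$ with*
$$0<a<r,\qquad ad\equiv\pm1\pmod r,\qquad am\le r\ \text{ for every multiplicity } m \text{ of a multiple fibre}.$$
*Then there are an elliptic surface $Y\to C$, an integer $l$, and a covariant or contravariant Fourier–Mukai equivalence $\Theta:\mathbf D(X)\to\mathbf D(Y)$ such that $E\mapsto\Theta(E)$ is an isomorphism between open subschemes*
$$U\subset M\qquad\text{and}\qquad V\subset N:=\operatorname{Pic}^0(Y)\times\operatorname{Hilb}^l(Y)$$
*whose complements both have codimension at least $2$. In particular $\dim M=\dim N$.*

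*If every multiple fibre has multiplicity $2$, the hypothesis always holds.*

Here $N$ is the moduli space of the rank one sheaves $I_Z\otimes L$, and it is empty if $l<0$. For the last assertion, choose the sign so that $a\le r/2$.

### Previous results

Friedman [F] showed in rank two that $M$ is birational to a moduli space of rank one sheaves. Bridgeland [B] proved this in all ranks; see also [Y1]. Codimension two estimates for elliptic K3 surfaces appear in [MO], and [BH] compares the Picard groups for surfaces with a section.

The theorem above is the main theorem of Yoshioka [Y2]. It includes both his statement for multiplicity two and his more general statement for $r>am$ (see the final remark). His proof is the only one I know. It has three stages:

1. Introduce a one-parameter family of stability conditions for sheaves with torsion, and prove openness, boundedness and finiteness of walls.
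2. Compute the dimensions of the stacks of semistable fibre sheaves and of the Harder–Narasimhan strata.
3. Construct an autoequivalence for each wall of codimension $0$ or $1$, using spherical twists and possibly twisted Fourier–Mukai transforms.

The sequel [Y3] extends this framework to non-coprime invariants.

### What is new

The proof below uses none of these stages and no result of [Y2] or [Y3]. It also gives $\Theta$ explicitly. After possibly dualizing, twist so that $\xi$ is ample, and let $\mathcal P$ be Bridgeland's kernel **for the polarization $\xi$**. The transform is then
$$E\longmapsto Rq_*R\mathcal Hom(p^*E,\mathcal P)[1].$$
This is always a sheaf, and it has torsion exactly when $E$ has a fibre quotient $A$ of small slope. Our polarization forces $\chi(E,A)<0$ for every such $A$, even on reducible fibres. This is why no spherical twists are needed. The codimension bounds then come from counting points on $Y$ and from one tangent space computation on $X$.

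Some ingredients are borrowed. Contravariant transforms, the reduction by duality, and a version of the arithmetic in Lemma 4 appear in [Y2]. That paper also observes that on reducible fibres the transform depends on the stability parameter. The second half of Lemma 6 adapts Mukai's argument for two-dimensional moduli spaces [Mu].

## 2. Standard facts

Write $X_c=\pi^*c=m_cf_c$, where $m_c$ is the multiplicity of the fibre over $c\in C$. We write $\hom$ and $\operatorname{ext}^i$ for dimensions, and $p_g=h^0(\omega_X)$.

**(F1) Fibres.** The class $K_X$ has degree $0$ on every fibre component. If $D$ is supported on $X_c$, then $D^2$ is even and $D^2\le0$, with equality exactly when $D\in\mathbb Zf_c$ (Zariski's lemma).

**(F2) Moduli spaces** ([HL, Ch. 4], and [L] in positive characteristic). Semistable sheaves with fixed invariants have a projective moduli scheme. Its stable locus has tangent spaces $\operatorname{Ext}^1(A,A)$ and carries a quasi-universal family, that is, a flat family with fibres $A^{\oplus\rho}$, $\rho>0$. Since $\operatorname{Pic}X$ is smooth, the moduli scheme is smooth at a stable sheaf $E$ of positive rank if the trace $\operatorname{Ext}^2(E,E)\to H^2(\mathcal O_X)$ is injective.

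The space $M$ is fine and projective. Its points are the torsion-free sheaves of type $(r,\xi,e)$ that restrict to a stable bundle on a general fibre ([F], [B, §7.1]).

**(F3) Quot schemes** [EL, Theorem 1]. The length $t$ quotients of a rank $r$ bundle on a smooth projective surface form a scheme of dimension $(r+1)t$. Those supported at one given point form a scheme of dimension $rt-1$.

**(F4) Bridgeland's kernel** [B, §§3–5]. Let $H$ be ample, $a>0$, and $\gcd(b,\,aH\cdot f)=1$. There are a relatively minimal elliptic surface $Y=J_X(a,b)\to C$ and a sheaf $\mathcal P$ on $X\times Y$, supported on $X\times_CY$ and flat over both factors, with the following properties. Put $P_y=\mathcal P|_{X\times y}$ and $P^x=\mathcal P|_{x\times Y}$.

* Each $P_y$ is $H$-stable of type $(0,af,b)$.
* The integral functor $\mathbf D(Y)\to\mathbf D(X)$ with kernel $\mathcal P$ is an equivalence. Consequently $P_y\otimes\omega_X\cong P_y$ and $P^x\otimes\omega_Y\cong P^x$.
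* Over a general $c$, the functor restricts to an equivalence $\mathbf D(Y_c)\to\mathbf D(X_c)$, and the $P_y$ and $P^x$ are stable bundles on $X_c$ and $Y_c$.

Bridgeland works over $\mathbb C$. In positive characteristic his criterion for full faithfulness also requires an injective Kodaira–Spencer map. This holds because $\mathcal P$ is a universal family; see [UW, §2.1]. We do not use his theorem on the birational type of $M$.

We also need a small extension of the usual argument for the smoothness of $M$.

**Lemma 1.** *Let $E\in M$, and let $E'\subset E$ agree with $E$ on the generic fibre. If $E'\not\subset E(-f_c)$ for every $c$, then $\operatorname{Hom}(E',E\otimes\omega_X)=H^0(\omega_X)$.*

*Proof.* On the generic fibre $E$ is simple and $\omega_X$ is trivial. So a nonzero map $E'\to E\otimes\omega_X$ is multiplication by a rational $2$-form $\sigma$ whose divisor is supported on fibres. By (F1), $\operatorname{div}\sigma=\sum k_cf_c$ with $k_c\in\mathbb Z$. If some $k_c<0$, then $\sigma E'\subset E\otimes\omega_X$ forces $E'\subset E(-f_c)$. Hence $\sigma$ is regular. ∎

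For $E'=E$, Serre duality shows that the trace in (F2) is bijective. So $M$ is smooth of pure dimension
$$\dim M=1+p_g-\chi(E,E).\tag{1}$$

## 3. The transform

### Normalization

If $r=1$, take $Y=X$ and tensor by a line bundle. Assume now that $r\ge2$. If there is a multiple fibre, the hypothesis gives $2a\le r$. If there is none, we arrange this by replacing $a$ with $\min(a,r-a)$.

Suppose that $ad\not\equiv1\pmod r$. Then $r\ge3$ and $a(-d)\equiv1$. If $E^{\vee\vee}/E$ has length $t>0$, then by (1) the bundle $E^{\vee\vee}$ varies in dimension $\dim M-2rt$. By (F3), the sheaves that are not locally free therefore have codimension at least $r-1\ge2$. The same holds in $M(r,-\xi,e+\xi\cdot K_X)$. So $R\mathcal Hom(-,\mathcal O_X)$ identifies the two spaces outside codimension $2$, and we may replace one by the other. We may thus assume that
$$ad-rb=1\ \ (b\in\mathbb Z),\qquad 2a\le r,\qquad am_c\le r\ \text{ for all }c.\tag{2}$$

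Tensoring by a line bundle moves $\xi$ within $\xi+r\operatorname{NS}(X)$. It changes $d,b,e$, but not $a$ or the isomorphism class of $M$. The ample classes in this coset are Zariski dense in $\operatorname{NS}(X)_{\mathbb R}$. By (F1), distinct divisors on one fibre are numerically distinct. Avoiding finitely many hyperplanes, which come from the reducible fibres, we may assume that
$$\xi\text{ is ample, and for each $c$ the divisors }0\le D\le 2aX_c\text{ have distinct degrees }\xi\cdot D.\tag{3}$$
The second condition is used only in Lemma 6.

### The functors

Apply (F4) with $H=\xi$, which (2) allows. Let $p,q$ be the projections of $X\times Y$ to $X,Y$, and define contravariant functors
$$\Phi(E)=Rq_*R\mathcal Hom(p^*E,\mathcal P)[1],\qquad \Psi(F)=Rp_*R\mathcal Hom(q^*F,\mathcal P)[1].$$
They satisfy
$$\operatorname{Hom}(F,\Phi E)=\operatorname{Hom}(E\boxtimes F,\mathcal P[1])=\operatorname{Hom}(E,\Psi F).\tag{4}$$
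Up to shift, $\Psi$ is the derived dual followed by Bridgeland's equivalence. So $\Psi$ is an anti-equivalence, and by (4) its inverse is $\Phi$. We have $\Phi(\mathcal O_x)=P^x[-1]$, and the derived fibre of $\Phi G$ at $y$ is $R\operatorname{Hom}(G,P_y)[1]$. The symmetric statements hold for $\Psi$.

Both functors act on types. Indeed, the classes of type zero in the Grothendieck group are generated by $[L]-[\mathcal O]$ with $L\in\operatorname{Pic}^0$ and by $[\mathcal O_x]-[\mathcal O_{x'}]$, and these are differences of members of connected families.

The image of the type $(r,\xi,e)$ has rank $ad-rb=1$. After twisting $\mathcal P$ by a line bundle from $Y$, it equals $(1,0,\chi(\mathcal O_Y)-l)$ for some $l$. This defines $N$. We prove the theorem with $\Theta=\Phi$.

**Lemma 2.** *Let $G$ be a sheaf on $X$ with $\operatorname{Hom}(P_y,G)=0$ for all $y$ and $\operatorname{Hom}(G,P_y)=0$ for general $y$. Then $\Phi G$ is a sheaf, it is locally free wherever $\operatorname{Hom}(G,P_y)=0$, and $\operatorname{Hom}(P^x,\Phi G)=0$ for all $x$. The same holds with $X$ and $Y$ exchanged.*

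*Proof.* By Serre duality, $\operatorname{Ext}^2(G,P_y)=0$ for all $y$. So $\Phi G$ is locally a complex of vector bundles in degrees $-1$ and $0$. Its differential is injective on the fibre at $y$ when $\operatorname{Hom}(G,P_y)=0$. This gives the first two claims. Finally,
$$\operatorname{Hom}(P^x,\Phi G)=\operatorname{Hom}(G,\mathcal O_x[-1])=0.\qquad∎$$

Call a nonzero sheaf $A$ on $X$ **negative** if it is supported on a single fibre and $\operatorname{Hom}(P_y,A)=0$ for all $y$. Define negative sheaves on $Y$ in the same way, using the $P^x$. Nonzero subsheaves of negative sheaves are negative. By Lemma 2, $\Phi$ and $\Psi$ exchange the negative sheaves on $X_c$ and on $Y_c$.

**Proposition 3.** *Let $U\subset M$ and $V\subset N$ consist of the sheaves with no negative quotient. Then $U$ and $V$ are open, and $\Phi$ induces an isomorphism $U\to V$.*

*Proof.* Let $E\in M$ and $F\in N$. They are torsion-free, so they receive no nonzero map from any $P_y$ or $P^x$.

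Let $c$ be general, with $x\in X_c$ and $y\in Y_c$. The stable bundles $E|_{X_c}$ and $P_y$ have slopes $d/r>b/a$, so $\operatorname{Hom}(E,P_y)=0$. The line bundle $F|_{Y_c}$ has degree $0$, and $P^x$ is stable of degree $\chi(F,P^x)=-\operatorname{rk}\Psi F=-r$. So $\operatorname{Hom}(F,P^x)=0$.

By Lemma 2, $\Phi E$ and $\Psi F$ are sheaves, locally free outside finitely many fibres. By (F4), the bundle $(\Psi F)|_{X_c}$ is simple for general $c$, hence stable because $X_c$ is an elliptic curve. Thus $\Phi E\in N$ if and only if $\Phi E$ is torsion-free, and $\Psi F\in M$ if and only if $\Psi F$ is torsion-free.

If $\Phi E$ has torsion, it has a nonzero subsheaf $B$ supported on one fibre, and $B$ is negative by Lemma 2. By (4) there is a nonzero map $E\to\Psi B$, and its image is a negative quotient. Conversely, a negative quotient $E\to A$ gives a nonzero map from the torsion sheaf $\Phi A$ to $\Phi E$. So $\Phi E\in N$ if and only if $E\in U$. Symmetrically, $\Psi F\in M$ if and only if $F\in V$. Hence $\Phi$ and $\Psi$ are inverse bijections between $U$ and $V$.

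Now apply the relative versions of $\Phi$ and $\Psi$ to the universal families. The results have sheaves as derived fibres, so they are flat families of sheaves [H, Lemma 3.31]. Torsion-freeness is an open condition. So $U$ and $V$ are open, and the bijections are morphisms. They are inverse morphisms because the adjunction maps of the families are isomorphisms on every fibre. ∎

It remains to show that negative quotients occur only in codimension at least $2$.

## 4. The invariants of a negative sheaf

Let $A$ be a one-dimensional sheaf supported on fibres of $X$. Let $D$ be its support cycle, which represents $c_1(A)$, and put
$$\mu(A)=\frac{\chi(A)}{\xi\cdot D},\qquad n=n(A)=\xi\cdot D-r\chi(A),\qquad\mu_0=\mu(P_y)=\frac b{ad}.$$
Stability of such sheaves always refers to $\mu$. Riemann–Roch gives
$$\chi(E,A)=-n\ \text{ for $E$ of type }(r,\xi,e),\qquad \chi(A,A)=-D^2,\qquad\chi(A,P_y)=0.$$
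Because the polarization is $\xi$, we have $r\mu(A)=1-n/(\xi\cdot D)$ and $r\mu_0=1-1/(ad)$. Therefore
$$\mu(A)<\mu_0\iff \xi\cdot D<n\,ad.\tag{5}$$
A stable sheaf on a fibre with $\mu<\mu_0$ is negative, since the $P_y$ are stable of slope $\mu_0$.

**Lemma 4.** *A negative sheaf $A$ on $X_c$ is pure of dimension one, and $\mu(A)<\mu_0$. Moreover, one of the following holds:*

* **(i)** *$D^2\le-2$, $n\ge1$, and $X_c$ is reducible;*
* **(ii)** *$D^2=0$ and $n\ge3$;*
* **(iii)** *$D^2=0$, $n=2$, and $X_c$ is a multiple fibre.*

*Proof.* If the first assertion fails, $A$ has a subsheaf $A_1$ that is either some $\mathcal O_x$ or stable of slope at least $\mu_0$. For every $y$ we have $\operatorname{Hom}(P_y,A_1)=0$, so $\operatorname{Ext}^2(A_1,P_y)=0$. Also $\operatorname{Hom}(A_1,P_y)=0$, since by stability a nonzero map would be an isomorphism. As $\chi(A_1,P_y)=0$, the group $\operatorname{Ext}^1(A_1,P_y)$ vanishes too. Thus $\Phi A_1=0$, which is impossible.

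Now (5) gives $n\ge1$. If $D^2\ne0$, then (F1) gives (i).

Otherwise $D=sf_c$ with $s>0$. Put $m=m_c$ and $\delta=\xi\cdot f_c$, so that $d=m\delta$. By (5), $s<nam$. The equations $n=s\delta-r\chi(A)$ and $1=am\delta-rb$ show that $r$ divides $(nam-s)\delta$. Since $\gcd(r,\delta)=1$, we get $nam-s\ge r$. By (2),
$$nam>r\ge a\max(m,2).$$
Hence $n\ge2$, and $n\ge3$ if $m=1$. ∎

## 5. The estimate on the Hilbert scheme

**Proposition 5.** *$N\setminus V$ has codimension at least $2$.*

*Proof.* Let $B$ be a negative quotient of $F=I_Z\otimes L$, supported on $Y_c$, with support cycle $D'$. Let $n$ and $D$ be the invariants of the negative sheaf $\Psi B$. Then
$$-n=\chi(\Psi F,\Psi B)=\chi(B,F)=\chi(B),\qquad D^2=-\chi(B,B)=D'^2.$$
The kernel of $F\to B$ has the form $I_{Z'}\otimes L(-D')$, where $Z'$ is finite and agrees with $Z$ off $Y_c$. Let $\ell_c$ denote the length of the part of a finite scheme supported over $c$. Riemann–Roch gives
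$$\chi(B)=-\tfrac12D'^2-\ell_c(Z)+\ell_c(Z'),\qquad\text{so}\qquad \ell_c(Z)\ge n-\tfrac12D^2.$$
By Lemma 4, either $\ell_c(Z)\ge3$, or $\ell_c(Z)\ge2$ and $X_c$ is one of the finitely many reducible or multiple fibres. So the image of $Z$ in $\operatorname{Sym}^lC$ lies in a fixed closed set of dimension at most $l-2$.

The fibres of $\operatorname{Hilb}^l(Y)\to\operatorname{Sym}^lC$ have dimension at most $l$. Indeed, if $Z$ has $j$ support points, each moves on a fixed curve, and by (F3) the scheme structure contributes $l-j$ parameters. So the subschemes $Z$ in question form a set of dimension at most $2l-2$. ∎

## 6. The estimate on $M$

Fix the numerical invariants $D,n$ of a stable negative sheaf on $X$, and let $W$ be the moduli scheme of stable sheaves with these invariants. A stable sheaf has connected support, so every $A\in W$ lies on one fibre and is negative. The sheaf $A\otimes\omega_X$ is stable of the same slope as $A$, so
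$$\dim_AW\le\operatorname{ext}^1(A,A)=D^2+1+\hom(A,A\otimes\omega_X)\le D^2+2.\tag{6}$$
Case (iii) requires one improvement, which is not needed if $X$ has no multiple fibres.

**Lemma 6.** *In case (iii), $\dim W\le1$.*

*Proof.* First we show that $W$ is projective. Suppose that a sheaf with these invariants is strictly semistable. Its stable factors are negative. By Lemma 4 there are exactly two, both with $n=1$, and their support cycles satisfy $D_i^2<0$. Their slopes are equal, so $\xi\cdot D_1=\xi\cdot D_2$. Since $(D_1+D_2)^2=0$, they lie on the same fibre $X_c$, and $D_1+D_2$ is a multiple of $f_c$. By (5), $D_1+D_2\le2aX_c$. Now (3) gives $D_1=D_2$, so $D_1^2=0$, a contradiction.

Suppose that $W$ has a two-dimensional component $S$. By (6), $S$ is a smooth projective surface, and $A\otimes\omega_X\cong A$ for all $A\in S$. Let $\mathcal A$ be a quasi-universal family on $X\times S$. Fix $A_0\in S$ and put
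$$\mathcal K=R\mathrm{pr}_{S*}R\mathcal Hom(\mathrm{pr}_X^*A_0,\mathcal A).$$
The derived fibre of $\mathcal K$ at $A$ is $R\operatorname{Hom}(A_0,A)^{\oplus\rho}$. It is nonzero for $A=A_0$. It vanishes for $A\ne A_0$, by stability, Serre duality and $\chi(A_0,A)=0$.

So $\mathcal K$ is locally a complex of vector bundles $\mathcal K^0\to\mathcal K^1\to\mathcal K^2$, exact away from one point. The map $\mathcal K^0\to\ker(\mathcal K^1\to\mathcal K^2)$ of reflexive sheaves is an isomorphism off that point, hence everywhere. Thus $\mathcal K$ is a nonzero sheaf of finite length placed in degree $2$. With $G=R\mathrm{pr}_{X*}\mathcal A$, we get
$$0<\chi(S,\mathcal K)=\chi(A_0,G).$$
But by Lemma 4, $G$ is supported on the multiple fibres. Since $D$ is a rational multiple of $f$, we have $\chi(A_0,G)=-D\cdot c_1(G)=0$, a contradiction. ∎

In cases (i), (ii) and (iii) we now have $\dim W\le0$, $2$ and $1$ respectively. So in every case
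$$\dim W\le n-1.\tag{7}$$

**Proposition 7.** *$M\setminus U$ has codimension at least $2$.*

*Proof.* A negative sheaf has slope less than $\mu_0$, so it has a stable quotient of slope less than $\mu_0$. Hence every $E\in M\setminus U$ has a stable negative quotient.

For $W$ as above, let $Q$ parametrize the quotients $\varphi:E\to A$ with $E\in M$ and $A\in W$. This is an open subscheme of the relative Quot scheme of the universal family over $M$. We claim that
$$\text{the fibres of }Q\to W\text{ have dimension at most }\dim M-n-1.\tag{8}$$

Put $E'=\ker\varphi$. A tangent vector to the fibre is a first-order deformation of $(E,\varphi)$ with $A$ fixed. The deformation of $E$ lies in the kernel of $\varphi_*:\operatorname{Ext}^1(E,E)\to\operatorname{Ext}^1(E,A)$. If that deformation is trivial, the tangent vector comes from $\operatorname{Hom}(E,A)/k\varphi$. The exact sequence
$$k=\operatorname{Hom}(E,E)\to\operatorname{Hom}(E,A)\to\operatorname{Ext}^1(E,E')\to\operatorname{Ext}^1(E,E)\xrightarrow{\varphi_*}\operatorname{Ext}^1(E,A)$$
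therefore bounds the dimension of the tangent space by $\operatorname{ext}^1(E,E')$.

Next we check that Lemma 1 applies to $E'$. Let $A$ lie on $X_c$; only this fibre matters, since $E'=E$ elsewhere. The natural map $A(-f_c)\to A$ is a map between stable sheaves of the same slope. It is not surjective by Nakayama's lemma, so it is zero. Hence $E(-f_c)\subset E'$. If also $E'\subset E(-f_c)$, then $A=E|_{f_c}$ has type $(0,rf_c,\xi\cdot f_c)$. This gives $n=0$, contrary to Lemma 4.

By Lemma 1 and Serre duality, $\operatorname{ext}^2(E,E')=p_g$. Also $\operatorname{Hom}(E,E')=0$, because $E$ is simple and $E'\ne E$. Using $\chi(E,E')=\chi(E,E)+n$ and (1), we find
$$\operatorname{ext}^1(E,E')=p_g-\chi(E,E)-n=\dim M-n-1.$$
This proves (8). Together with (7), it gives $\dim Q\le\dim M-2$.

Finally, if $Q\neq\emptyset$, then (8) bounds $n$, and (5) then bounds $\xi\cdot D$. So only finitely many numerical invariants occur. The images of these finitely many schemes $Q$ cover $M\setminus U$. ∎

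Propositions 3, 5 and 7 prove the theorem. ∎

**Remark.** The general statement in [Y2] takes $r'd-rd'=1$ with $0\le r'<r$, and assumes $r>r'm$ for all multiple fibres. For $r\ge2$ this is our case $a=r'$. There the equivalence is written as a prescribed transform $\Phi_0:\mathbf D(X)\to\mathbf D(J_X(r',d'))$, preceded by a possibly contravariant autoequivalence of $\mathbf D(X)$.

Our result gives this form too. By Atiyah's classification [A], $J_X(a,b)$ is the relatively minimal model of $\operatorname{Pic}^b$ of the generic fibre. So it depends only on $b$ modulo the greatest common divisor $\lambda$ of the fibre degrees of divisors on $X$. Since $rb\equiv-1\equiv rd'\pmod\lambda$, our $Y$ is isomorphic to $J_X(r',d')$. The required autoequivalence is $\Phi_0^{-1}\circ\Theta$.
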